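# Iterated planar contact manifolds are not co-fillable: a proof without handles or virtual techniques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acu and Moreno proved that iterated planar contact manifolds are not weakly co-fillable, using an inductive symplectic handle attachment and polyfold theory. We give a proof that needs neither. A plurisubharmonic function on the symplectization replaces the handles. A count of simple spheres modulo a prime, in the total space of a line bundle, replaces the polyfolds. The only analytic input is the textbook theory of simple holomorphic spheres and Gromov compactness.

## 1. Introduction

Contact structures are cooriented and orient their manifolds. A closed boundary component $(M^{2n-1},\ker\alpha)$ of a symplectic manifold $(W,\omega)$ is *weakly convex* [MNW] if, in the boundary orientation,
$$\alpha\wedge(\omega_M+t\,d\alpha)^{n-1}>0\quad\text{for all }t\ge 0,\qquad \omega_M:=\omega|_{TM}. \tag{1}$$
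A contact hypersurface is of *weak contact type* if (1) holds in its contact orientation.

An open book *supports* a contact structure if it has a *Giroux form*. This is a contact form $\alpha$ such that $d\alpha$ is positively symplectic on the open pages, and $\alpha$ is a positive contact form on the binding, oriented as the boundary of a page.

A *planar flag* of $M$ is a chain of nonempty closed contact manifolds
$$M_1\subset M_2\subset\dots\subset M_n=M,\qquad \dim M_k=2k-1,\quad n\ge2,$$
in which $M_{k-1}$ is the binding of an open book supporting $M_k$, and the pages in $M_2$ have genus zero.

A contact manifold is *iterated planar* [Ac, AM] if it has a supporting open book whose Weinstein page is an exact Lefschetz fibration over the disc, whose fibre is again such a fibration, and so on down to a surface of genus zero. The contact boundary of an exact Lefschetz fibration is supported by an open book whose page is the fibre (see e.g. [AEO, §2.1]). So every iterated planar contact manifold has a planar flag, and this is all we use.

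**Theorem.** *Let $M$ be a connected contact manifold with a planar flag.*

*(a) If $M$ is a boundary component of a compact connected symplectic manifold whose boundary components are all weakly convex, then $M$ is the whole boundary.*

*(b) $M$ is not a nonseparating hypersurface of weak contact type in any closed symplectic manifold.*

*(c) Every contact form on $M$ has a closed Reeb orbit.*

Part (a) is the main theorem of [AM], and (b) and (c) are its other two theorems. No semipositivity, exactness or rationality is assumed.

### Previous proofs

In dimension three, (a) is due to Etnyre [Et], (b) to Albers–Bramham–Wendl and Niederkrüger–Wendl [ABW, NW], and (c) to Abbas–Cieliebak–Hofer [ACH]. In higher dimensions, (c) was first treated by Acu [Ac].

The only proof of (a) in full generality that I know is that of Acu and Moreno [AM]. They construct a cobordism by induction on the dimension, smoothing corners and building a stable Hamiltonian structure at each stage. A second induction extends the cohomology class of the weak filling over this cobordism. They then regularize a moduli space of spheres using Gromov–Witten polyfolds [HWZ] and their constrained version [Fi].

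Moreno and Zhou [MZ1, Theorem B; MZ2, Theorem 1.2] give another route for strong co-fillings. It uses rational symplectic field theory, constructed with Pardon's virtual fundamental cycles.

### What is new

The contribution is the proof, which simplifies both halves of the argument of [AM].

1. **No cobordism is constructed.** We take a sublevel set of an explicit plurisubharmonic function in the ordinary completion of the filling, and fill in a family of punctures (§3). There are no corners, stable Hamiltonian structures or cohomological extensions. Weak and strong fillings are treated together.

2. **No virtual technique is used.** We pass to a positive line bundle, where all relevant spheres have positive Chern number, and count simple spheres modulo a large prime (§4). There are no polyfolds, Kuranishi charts, multivalued perturbations, Donaldson divisors or gluing theorems.

Several ingredients are borrowed. Closing up planar pages goes back to Eliashberg [El]. Playing a family of spheres against a pseudoconvex boundary is McDuff's argument [Mc], developed further in [MNW, AM]. The deductions of (b) and (c) follow [ABW] and [AH], as in [AM]. The computation in Lemma 1 is familiar from the work of Giroux and Bourgeois [Gi, Bo]. Positive line bundles are used to regularize spheres, in other ways, in [CM, AMS]. Our final count is modelled on the fact that a diffeomorphism of odd prime order of a closed oriented manifold of positive dimension cannot have exactly one fixed point [CF, AB].

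## 2. Two propositions and the proof of the Theorem

A *sphere* is a nonconstant holomorphic map from $S^2=\mathbb C\cup\{\infty\}$. It is *simple* if it is not a multiple cover. A *rational curve* is a nonempty finite sum, with positive integer multiplicities, of images of simple spheres whose union is connected.

A continuous function is *plurisubharmonic* (psh) if it is subharmonic along every holomorphic curve. This property is local and is preserved by sums, maxima and holomorphic pullbacks. A psh function is constant on every rational curve.

The symplectization is $SM=(0,\infty)\times M$ with the form $\lambda=t\alpha$. Up to canonical isomorphism it does not depend on $\alpha$. A function or form has *weight* $k$ if the scaling $t\mapsto st$ multiplies it by $s^k$. In §§2–3, "invariant" and "equivariant" refer to this scaling.

**Completion.** Let $M$ be a weakly convex boundary component of $W$. By (1), the form $\omega_M+d\lambda$ is symplectic on $[0,\infty)\times M$. It glues to $W$ by the neighbourhood theorem for hypersurfaces.

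If $J$ is invariant and tamed by $d\lambda$, then $\omega_M+d\lambda$ tames $J$ for large $t$. Indeed, in an invariant metric $d\lambda(v,Jv)\ge\epsilon t|v|^2$ for some $\epsilon>0$, while $\omega_M$ is bounded.

**Definition.** An embedded sphere $S$ in an almost complex manifold $X^{2n}$ is a *ruling sphere* if

- $S$ is a fibre of a holomorphic submersion from a neighbourhood of $S$ to $\mathbb C^{n-1}$, and
- every sphere that meets $S$ has image $S$.

**Proposition A.** *Let $W$ be a connected symplectic manifold, possibly noncompact, with a tame almost complex structure. Suppose that $\partial W=M$ is weakly convex and has a planar flag. Then $W$, with both structures, extends to a connected symplectic manifold $X$ without boundary and with tame $J$, which carries:*

- *a psh function $\psi:X\to[0,2)$ that vanishes on $W$ and is proper on $X\setminus\operatorname{int}W$;*
- *a ruling sphere $S$;*
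- *a properly embedded complex hypersurface $D$, disjoint from $W$, with $S\cdot D>0$.*

**Proposition B.** *Let $(X,\omega)$ be a connected symplectic manifold without boundary, with tame $J$ and a ruling sphere $S$ of class $A$. Suppose that, for each compact set, the rational curves of class $A$ meeting it all lie in some compact set. Then every point of $X$ lies on a rational curve of class $A$.*

Proposition B is what Gromov–Witten theory predicts. We prove it directly in §4.

**Corollary.** *In Proposition A, suppose $W$ is noncompact, and put $A=[S]$. For every compact $K\subset W$, some rational curve of class $A$ meets $W\setminus K$.*

*Proof.* Otherwise each rational curve of class $A$ lies in $K\cup(X\setminus\operatorname{int}W)$ and in a level set of $\psi$. So Proposition B applies, and gives such a curve through a point of $W\setminus K$. ∎

**Proof of (a).** Suppose the rest $M'$ of the boundary is nonempty. Let $W$ be the filling completed along $M'$.

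For $t\ge t_1\gg0$ on this end, take the usual cylindrical $J$. It sends $t\partial_t$ to the Reeb field and is $d\alpha$-compatible on the contact hyperplanes. Extend it to a tame structure on $W$. On the end we have $-dt\circ J=\lambda$, so $t$ is strictly psh. By the maximum principle, no sphere enters $\{t>t_1\}$. This contradicts the Corollary. ∎

**Proof of (b).** Cut the closed manifold open along $M$. Glue copies $Q_1,Q_2,\dots$ of the result end to end, obtaining $W$ with weakly convex boundary $M$. Give $W$ a periodic tame $J$.

Every rational curve of class $A$ meets $D$. If it also meets $Q_k$, it crosses $Q_1,\dots,Q_{k-1}$. By the monotonicity lemma [Si] and periodicity, each crossing has area at least a fixed $\epsilon>0$. Hence $k\le 1+\omega(A)/\epsilon$, which contradicts the Corollary. ∎

**Proof of (c).** Here, and only here, we also use SFT compactness [BEHWZ], as [AM] does. Suppose $\alpha$ has no closed Reeb orbit, so that it is vacuously nondegenerate. Take $W=((0,1]\times M,d(t\alpha))$ with a cylindrical $J$.

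The Corollary gives spheres of area at most $\omega(A)$ that reach arbitrarily small values of $t$. They lie in $\{\psi=0\}$, which is the union of the end $W$ and a compact set. By Stokes' theorem, their Hofer energies are bounded and none lies entirely in $W$. SFT compactness therefore gives a limit building with a negative puncture. That puncture is asymptotic to a closed Reeb orbit, a contradiction. ∎

## 3. Proof of Proposition A

### 3.1. An open book gives a holomorphic function

**Lemma 1.** *Let $B$ be the binding of an open book supporting $M^{2k+1}$. Any invariant tame almost complex structure on $SB$ extends to one on $SM$ with the following properties.*

1. *There is a holomorphic submersion $z:SM\to\mathbb C$ of weight $\frac12$ with $z^{-1}(0)=SB$. Its other fibres are diffeomorphic to the open page.*
2. *There is an equivariant retraction $q$ of an invariant neighbourhood of $SB$ onto $SB$ such that $(q,z)$ is a biholomorphism onto a neighbourhood of $SB\times0$ in $SB\times\mathbb C$. Along $SB$, the fibres of $q$ are $d\lambda$-orthogonal to $SB$.*

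*Proof.* Let $\alpha$ be a Giroux form and $\theta$ the angle of the open book. Let $re^{i\theta}$ be the normal coordinate near $B$. The support conditions say that
$$d\theta\wedge(d\alpha)^k>0\ \text{ off }B,\qquad r\,dr\wedge d\theta\wedge\alpha\wedge(d\alpha)^{k-1}>0\ \text{ for }r\le r_0,$$
where $r_0$ is small. Choose a nondecreasing function $f(r)$ that equals $r$ near $0$ and is constant for $r\ge r_0$. Extend it by this constant over $M$, and put $z=\sqrt t\,fe^{i\theta}$. Then
$$\tfrac i2\,dz\wedge d\bar z\wedge(d\lambda)^k=t^k\,dt\wedge\Big(\tfrac12f^2\,d\theta\wedge(d\alpha)^k+kff'\,dr\wedge d\theta\wedge\alpha\wedge(d\alpha)^{k-1}\Big)>0 .$$
So $z$ is a submersion and $V=\ker dz$ is symplectic. Moreover, $dz$ identifies the symplectic complement $V^\perp$ with $\mathbb C$, preserving orientation. The fibre over $z_0\ne0$ is the graph $t=|z_0|^2/f^2$ over an open page.

Let $q$ be the projection of an equivariant tubular neighbourhood of $SB$ whose fibres are tangent to $V^\perp$ along $SB$. The product almost complex structure in the chart $(q,z)$ is tame along $SB$, hence on an invariant neighbourhood. On $V\oplus V^\perp$ it has the form
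$$\begin{pmatrix}J_V&F\\0&i\end{pmatrix},$$
with $J_V$ tame.

Multiply $F$ by an invariant cutoff function that is supported in this neighbourhood and equals $1$ near $SB$. The matrix still squares to $-1$. It is still tame, being a convex combination of the original matrix and $J_V\oplus i$.

Finally, extend $J_V$ from a neighbourhood of the support of the cutoff to an invariant tame structure on all of $V$. This is possible because tame structures form a contractible space. The resulting matrix makes $dz$ complex linear everywhere. ∎

### 3.2. The plurisubharmonic function

Each component of $SM_1$ is a cylinder with $\lambda=\tau\,d\vartheta$, where $\tau>0$ and $\vartheta\in\mathbb R/2\pi\mathbb Z$. Give it the holomorphic coordinate $w=\tau^{-1}e^{-i\vartheta}$.

Apply Lemma 1 successively along the flag. This gives an invariant tame $J$ on $SM$, together with maps $z_k$ and $q_k$ on $SM_k$ for $2\le k\le n$. Define functions $\rho_k$ on $SM_k$ by
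$$\rho_2=|z_2|^2,\qquad \rho_k=|z_k|^2+\max\big(C_k|z_k|^2,\ \rho_{k-1}\circ q_k\big). \tag{2}$$
The second formula is used on a closed invariant neighbourhood of $SM_{k-1}$ inside the domain of $q_k$. Outside it we set $\rho_k=(1+C_k)|z_k|^2$.

On the boundary of this neighbourhood, $\rho_{k-1}\circ q_k/|z_k|^2$ is continuous and invariant, hence bounded. We take $C_k$ larger than this bound, so the two formulas agree near the boundary.

Thus **$\rho=\rho_n$ is a nonnegative psh function of weight $1$ whose zero set is $SM_1$.**

Composing the charts of Lemma 1 gives two further facts. We write $z_k$ also for its pullback under the later retractions.

**(P1)** On an invariant neighbourhood of $SM_2$, the map $Z=(z_2,\dots,z_n)$ is a holomorphic submersion, and $SM_2=Z^{-1}(\mathbb C\times0)$. By (2), on this neighbourhood $\rho=h(Z)$ for a psh function $h$ on $\mathbb C^{n-1}$. It satisfies $h(Z)\ge|Z|^2$, with equality near $(\mathbb C\setminus0)\times0$.

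**(P2)** On an invariant neighbourhood of each component of $SM_1$, the functions $(w,Z)$ are holomorphic coordinates. At points of $SM_1$, the form $\lambda$ equals
$$\lambda_0=\tau\,d\vartheta+\tfrac i4\sum_k(z_k\,d\bar z_k-\bar z_k\,dz_k).$$
Indeed, the $Z$-directions there are $d\lambda$-orthogonal to $SM_1$. So they are annihilated by $\lambda=d\lambda(t\partial_t,\cdot)$.

### 3.3. The manifold $X$

Let $(\widehat W,\widehat\omega)$ be the completion of $W$ along $M$. Use the above $J$ for $t\ge t_0\gg0$, and interpolate tamely to the given structure on $W$. Choose $b>\sup_{t\le t_0}\rho$ and put
$$\psi=\max(\rho-b,0),\qquad X^\circ=\{\psi<2\},$$
where $\psi=0$ on $W$. Then $\psi$ is psh on $\widehat W$. The open set $X^\circ$ is connected, since decreasing $t$ does not increase $\psi$.

On the end of $X^\circ$, we have $\rho/t\to0$ as $t\to\infty$. So this end eventually lies in any given invariant neighbourhood of $SM_1$.

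Let $\Delta=\{h<b+2\}$, a bounded open subset of $\mathbb C^{n-1}$. For large $T$, the charts (P2) contain the set
$$E=\{\tau\ge T\}\times\Delta\subset X^\circ,$$
and $t$ is bounded on $X^\circ\setminus(W\cup E)$. The first factor of $E$ is a finite union of punctured discs $0<|w|\le1/T$.

**Let $X$ be obtained from $X^\circ$ by filling in these punctures**, and let $D=\{w=0\}$ be the added hypersurface. On $E$, the structure $J$ is a product and $\psi$ depends only on $Z$. So both extend to $X$. The extended function $\psi:X\to[0,2)$ is psh, and it is proper on $X\setminus\operatorname{int}W$.

*The symplectic form.* A tubular neighbourhood of the circles $M_1\subset M$ has no second cohomology, so $\omega_M=d\eta$ there. Fix a cutoff function $\chi_0$ that equals $0$ near $(-\infty,1]$ and $1$ near $[2,\infty)$. Put $\chi=\chi_0(\tau/T)$. On $E$, replace $\widehat\omega=d(\lambda+\eta)$ by
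$$d\big((1-\chi)(\lambda+\eta)+\chi\lambda_0\big)=(1-\chi)\,\widehat\omega+\chi\,d\lambda_0+d\chi\wedge(\lambda_0-\lambda-\eta). \tag{3}$$

We estimate in an invariant metric, with constants independent of large $T$. Both $\widehat\omega(v,Jv)$ and $d\lambda_0(v,Jv)$ are at least $\epsilon\tau|v|^2$. The forms $d\chi$ and $\eta$ are bounded. The form $\lambda_0-\lambda$ has weight $1$ and vanishes along $SM_1$, so on $E$ its norm is
$$O\big(\tau\cdot|Z|/\sqrt\tau\big)=O(\sqrt\tau).$$
Hence (3) tames $J$ once $T$ is large.

For $\tau\ge2T$, the form (3) is the sum of $d\tau\wedge d\vartheta$ and the standard form on $\Delta$. Replace $d\tau\wedge d\vartheta$ by a positive area form on the disc $|w|\le 1/(2T)$ that agrees with it near the boundary circle. The result is a closed form on $X$ that tames $J$, and so is symplectic.

*The ruling sphere.* The fibre $\{z_2=\sqrt{b+1}\}\subset SM_2$ is an open planar page on which $\psi=1$. Its ends are the punctured discs
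$$\{\tau\ge T\}\times\{(\sqrt{b+1},0,\dots,0)\}.$$
Its closure in $X$ is therefore a union of embedded spheres. Let $S$ be one of them. Then $S\cdot D>0$.

By (P1), near $S$ the map $Z$ is a holomorphic submersion with fibre $S$, and $\psi=|Z|^2-b$. If a sphere $u$ meets $S$, then $\psi\circ u\equiv1$. So near $u^{-1}(S)$ the holomorphic map $Z\circ u$ has constant norm, and is therefore locally constant. Thus $u^{-1}(S)$ is open and closed, and $u$ has image $S$. ∎

## 4. Proof of Proposition B

The classical argument follows the spheres along an arc and produces a compact 1-manifold with one boundary point. It fails in general because of multiply covered spheres of negative Chern number.

These disappear in the total space of a sufficiently positive line bundle. The price is that $S$ is replaced by a vector space of sections, so that curves can escape in the fibre direction. Rotating the fibres by $p$-th roots of unity will show that this changes the count only by a multiple of $p$.

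### 4.1. Standard facts

Besides the Sard–Smale theorem, we use the following facts from [MS].

**(F1) Simple spheres** [MS, §§2.4–2.5]. Every sphere covers a simple one. A simple sphere $v$ has an open dense set of *injective points* $z$, meaning that $dv(z)\ne0$ and $v^{-1}(v(z))=\{z\}$. Two simple spheres with the same image differ by a Möbius transformation. If $v$ and $v'$ have different images, then $v^{-1}(\operatorname{im}v')$ is closed and countable.

**(F2) Gromov compactness** [MS, Ch. 5]. Let $J_\nu\to J$ smoothly, with $J$ tame. Let $C_\nu$ be rational $J_\nu$-curves of bounded area in a compact set. Then a subsequence converges to a rational $J$-curve $C$, in the following sense:

- the images converge in the Hausdorff metric;
- integrals of 2-forms converge;
- $[C_\nu]=[C]$ for large $\nu$.

If the $C_\nu$ and $C$ are simple spheres of multiplicity one, the convergence is smooth after reparametrization.

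**(F3) Linear theory** [MS, §§3.1, 3.2, 3.4]. The linearized Cauchy–Riemann operator $D_v$ of a sphere in $Y$ is Fredholm of index $\dim Y+2c_1(v)$. Regular moduli spaces of simple spheres are canonically oriented. If $z\neq\infty$ is an injective point of $v$, then
$$\Lambda_v(\zeta,\dot J)=\big(D_v\zeta+\tfrac12\dot J\circ dv\circ i,\ \zeta(\infty)\big)$$
is onto, even when the variation $\dot J$ must be supported in a given neighbourhood of $v(z)$. (An element of the cokernel solves the adjoint equation off $\infty$ and vanishes near $z$, so it vanishes by unique continuation.)

We also use that $\zeta\mapsto(\bar\partial\zeta,\zeta(\infty))$ is onto for any holomorphic line bundle of degree $\ge0$ over $S^2$.

### 4.2. Passing to a line bundle

Suppose that $x_1\in X$ lies on no rational curve of class $A$. Join a point $x_0\in S$ to $x_1$ by an embedded arc $\gamma$. Choose a compact domain $X_0$ with smooth boundary whose interior contains $\gamma$ and all rational curves of class $A$ that meet $\gamma$. From now on, homology classes are taken in $X_0$. All structures are tacitly defined slightly beyond the boundary.

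Let $Z$ be the submersion defining $S$. Choose a compact neighbourhood $U\subset\operatorname{int}X_0$ of $S$ on which $Z$ is a sphere bundle over a closed ball.

By (F2), spheres in $X_0$ of area at most $\omega(A)$ represent only finitely many classes. The class $[\omega]$ is positive on all of them, and so is a nearby rational class. Taking a large multiple, we obtain a complex line bundle $\pi:L\to X_0$ such that
$$\ell:=c_1(L)\qquad\text{and}\qquad c:=c_1(TX)+\ell$$
are both positive on all these classes.

Choose a Hermitian metric and connection on $L$, and let $Y=\{y\in L:|y|\le1\}$. The first Chern class of $Y$ is $c$. Let $J_L$ be the lift of $J$ on horizontal spaces and multiplication by $i$ on the fibres. For small $\epsilon>0$, it is tamed on $Y$ by the rotation-invariant form
$$\Omega=\pi^*\omega+\epsilon\,d(|y|^2\Theta),$$
where $\Theta$ is the angular form of the connection. The map $\pi$ is holomorphic and its fibres contain no spheres. So rational $J_L$-curves project to rational $J$-curves.

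Put $m=\ell(A)>0$. Let $H\cong\mathbb C^{m+1}$ be the space of holomorphic sections of $L|_S$. **Fix an odd prime $p>m$**, and let the group $G$ of $p$-th roots of unity act on $Y$ by scalar multiplication.

Consider $G$-invariant almost complex structures $J'$ on $Y$ that equal $J_L$ over $U$. Let $\mathcal C$ be the set of rational $J'$-curves in $Y$ of class $A$ that meet $\pi^{-1}(\gamma)$. If $J'$ is sufficiently $C^\infty$-close to $J_L$, then it is tame and the following hold.

1. Both $\ell$ and $c$ are positive on every $J'$-sphere in $Y$ of area at most $\omega(A)$.
2. No curve in $\mathcal C$ meets $\pi^{-1}(\partial X_0\cup\{x_1\})$.
3. The curves in $\mathcal C$ that meet $\pi^{-1}(x_0)$ are exactly the graphs of the sections $s\in H$ with $\max|s|\le1$.

To prove these, take a sequence of counterexamples with $J'\to J_L$, apply (F2), and project the limit to $X_0$. This gives 1 and 2 at once. For 3, the limit projects to $S$, so the curves eventually lie over $U$. They are then $J_L$-holomorphic and project to $S$ with degree one, so they are graphs of holomorphic sections.

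**Lemma 2.** *Let $v$ be a simple $J'$-sphere with $0<\ell(v)\le m$ that is not contained in the zero section. Then its $p$ translates $gv$, $g\in G$, have distinct images.*

*Proof.* Otherwise $gv=v\circ\phi$ for some $g\neq1$ and some Möbius transformation $\phi$. Then $\phi$ has order $p$, and $\pi v\circ\phi=\pi v$. So $\pi v$ factors through the quotient map $S^2\to S^2/\langle\phi\rangle\cong S^2$, which has degree $p$. Thus $p$ divides $\ell(v)$, which is impossible. ∎

### 4.3. Transversality

A *configuration* consists of

- simple $J'$-spheres $v_1,\dots,v_k$ in $\operatorname{int}Y$, no two of whose images are $G$-translates of each other;
- points $w_j\in S^2$ and indices $a(j)<j$, for $2\le j\le k$;
- integers $\mu_{j,g}\ge0$ for $g\in G$, with $\mu_{1,1}\ge1$ and $\mu_j:=\sum_g\mu_{j,g}\ge1$.

These must satisfy
$$\pi v_1(\infty)\in\gamma,\qquad v_j(\infty)=v_{a(j)}(w_j)\quad(j\ge2),\qquad \sum_j\mu_j[v_j]=A. \tag{4}$$
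The *cycle* of the configuration is $\sum_{j,g}\mu_{j,g}\,gv_j$.

Every $C\in\mathcal C$ that lies in $\operatorname{int}Y$ is the cycle of a configuration. To see this, start with a component $v_1$ that meets $\pi^{-1}(\gamma)$. Since $C$ is connected, we can choose representatives of the remaining $G$-orbits of components one at a time, so that each meets an earlier representative.

By property 1 of §4.2, all $\ell(v_j)$ and $c(v_j)$ are positive. Also
$$\sum_j\mu_j\,\ell(v_j)=m<p,\qquad\sum_j\mu_j\,c(v_j)=m+2. \tag{5}$$
In particular, Lemma 2 applies to each $v_j$ that is not contained in the zero section.

Call $z\ne\infty$ a *good point* of $v_j$ if it is an injective point and $v_j(z)$ lies on none of the images $\operatorname{im}(gv_i)$ other than $\operatorname{im}v_j$. By (F1), good points are dense.

There are countably many *types* $(k,a(\cdot),[v_j],\mu_{j,g})$. For each type, let $\mathcal T$ be the space of its configurations, modulo the reparametrizations of each $v_j$ that fix $\infty$.

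**Lemma 3.** *For generic $J'$ as above, each $\mathcal T$ is a smooth manifold with boundary $\{\pi v_1(\infty)\in\partial\gamma\}$, and*
$$\dim\mathcal T=2\sum_jc(v_j)-2k+1 .$$

*Proof.* We claim that each $\Lambda_{v_j}$ is onto using only $G$-invariant variations $\dot J$ that vanish over $U$ and along the other $v_i$. Write $v=v_j$. There are three cases.

*Case 1: $v$ lies over $U$.* Then $\pi v$ covers a fibre of $Z$. Since $\pi$ and $Z$ are holomorphic, $D_v$ is triangular for the filtration
$$\ker d\pi\subset\ker d(Z\pi)\subset TY.$$
Its diagonal entries are $\bar\partial$-operators on line bundles of degree $\ge0$. So $\Lambda_v$ is onto already with $\dot J=0$.

In the other two cases, pick a good point $z$ with $\pi v(z)\notin U$.

*Case 2: $v$ lies neither over $U$ nor in the zero section.* Apply (F3) with $\dot J$ supported near $v(z)$, and replace $\dot J$ by $\sum_g g_*\dot J$. By Lemma 2 and the choice of $z$, the added terms vanish along all the $v_i$, including $v$.

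*Case 3: $v$ lies in the zero section but not over $U$.* Along the zero section, $J'$ commutes with $G$. So it preserves the splitting $TX\oplus L$. Being close to $J_L$, it equals $i$ on $L$.

The operator $D_v$ also commutes with $G$, so it preserves the same splitting. On $v^*L$ it commutes with a non-real scalar, so it is complex linear. It is therefore a $\bar\partial$-operator on a line bundle of degree $\ell(v)>0$, and this summand needs no variation of $J'$. For the summand $v^*TX$, apply (F3) inside the zero section. Then extend $\dot J$ to a small neighbourhood of $v(z)$ in $Y$ and average over $G$.

This proves the claim. Since $a(j)<j$, we can now solve the linearized Cauchy–Riemann equations and the linearized incidence conditions in (4), with arbitrary right-hand sides, successively for $j=1,\dots,k$.

So the universal space of configurations is cut out transversely, also over the endpoints of $\gamma$. As usual, we let $J'$ range over a Floer $C_\varepsilon$-space [Fl] whose tangent spaces are dense in the allowed smooth variations. Density suffices because the linearized operator has closed range. The Sard–Smale theorem then gives transversality for generic $J'$.

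The reparametrization group acts freely and properly. Hence
$$\dim\mathcal T=\sum_j\big(2n+2+2c(v_j)-4\big)+2(k-1)-(2n+2)(k-1)-(2n-1),$$
which is the stated number. ∎

Fix such a $J'$. Let $\mathcal M$ be the space $\mathcal T$ of the *main type*, $k=\mu_1=1$. It is oriented, and $G$ acts on it preserving the orientation. By (5),
$$\dim\mathcal M=2m+3,\qquad \dim\mathcal T\le2m+1\quad\text{for every other type.} \tag{6}$$
By properties 2 and 3 of §4.2,
$$\partial\mathcal M=\{s\in H:\max|s|<1\}.$$
This is a connected open neighbourhood of $0$ in $H$.

### 4.4. Counting modulo $p$

We cut the spaces $\mathcal T$ down using two integrals over the cycle $C$ of a configuration. Both are smooth on each $\mathcal T$ and continuous under the convergence in (F2).

**The first integral** is
$$N(C)=\int_C|y|^2\,\Omega\ \ge 0.$$
It is $G$-invariant, and it vanishes exactly when $C$ lies in the zero section. By (F2), it has a positive lower bound on the curves in $\mathcal C$ that touch $\{|y|=1\}$.

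Choose $\delta>0$ below this bound and regular for $N$ on all $\mathcal T$ and $\partial\mathcal T$. Put $\mathcal T_\delta=\mathcal T\cap\{N=\delta\}$. Then:

- every curve in $\mathcal C$ with $N=\delta$ lies in $\operatorname{int}Y$, so it is the cycle of a configuration;
- $G$ acts freely on $\mathcal M_\delta$, by Lemma 2;
- $\Sigma:=\partial\mathcal M_\delta$ bounds the compact domain $\{s\in\partial\mathcal M:N(s)\le\delta\}\subset H$, which contains $0$ in its interior.

**The second integral** is
$$\Phi(C)=\int_C\beta\ \in H,$$
where $\beta$ is an $H$-valued 2-form on $Y$ with $g^*\beta=g\beta$ for all $g\in G$. Thus $\Phi(gC)=g\Phi(C)$.

We first choose such a form for which $\Phi$ is the identity on $\partial\mathcal M\subset H$. Take an orthonormal basis $e_0,\dots,e_m$ of $H$ for the product $\int_S\langle\cdot,\cdot\rangle\,\omega$, linear in the first variable. Extend each $e_i$ to a smooth section $\tilde e_i$ of $L$, and put
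$$\beta_0=\sum_i\langle y,\tilde e_i(\pi y)\rangle\,\pi^*\omega\otimes e_i .$$
Its integral over the graph of $s\in H$ is $s$.

Next we perturb $\beta_0$. **At every point of every $\mathcal T_\delta$, the linear map $\beta\mapsto\Phi(C)$ is onto $H$.**

Indeed, some $v_j$ is not contained in the zero section. Let $\sigma$ be a 2-form supported near the image of a good point of $v_j$, with $\int_{v_j}\sigma=1$. For $e\in H$, the form $\beta=\sum_g g^{-1}(g^*\sigma)\otimes e$ is equivariant, and it gives
$$\Phi(C)=\Big(\sum_g\mu_{j,g}\,g\Big)e .$$
The coefficient is a sum of $\mu_j$ $p$-th roots of unity, and $0<\mu_j<p$ by (5). Such a sum is nonzero, because $1+x+\dots+x^{p-1}$ is irreducible over $\mathbb Q$.

By parametric transversality, we can therefore choose $\beta$ near $\beta_0$ so that $0$ is a regular value of $\Phi$ on every $\mathcal T_\delta$ and on its boundary. We take $\beta$ so close to $\beta_0$ that $|\Phi(s)-s|<|s|$ on the compact set $\Sigma$. Then the map
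$$\Phi/|\Phi|:\Sigma\to S^{2m+1}$$
is homotopic to $s\mapsto s/|s|$, and so **has total degree $\pm1$.**

By Sard's theorem, choose a unit vector $e\in H$ that is a regular value of $\Phi/|\Phi|$ on every $\mathcal T_\delta\setminus\Phi^{-1}(0)$ and on its boundary. Let $R=[0,\infty)\,e$.

For every type other than the main one, $\dim\mathcal T_\delta\le2m$ by (6). So $\Phi(\mathcal T_\delta)$ misses $R$. For the main type, $\dim\mathcal M_\delta=2m+2=\dim_{\mathbb R}H$. Hence
$$\Gamma=\{v\in\mathcal M_\delta:\Phi(v)\in R\}$$
is an oriented 1-manifold. Its boundary consists of $\Gamma\cap\Sigma$ and the zeros of $\Phi$ in $\mathcal M_\delta$.

The manifold $\Gamma$ is compact. By (F2), any sequence in $\Gamma$ has a subsequence converging to some $C\in\mathcal C$ with $N(C)=\delta$ and $\Phi(C)\in R$. This $C$ is the cycle of a configuration, which must be of the main type. So $C$ is a simple sphere of multiplicity one, and the convergence is smooth. After passing to a further subsequence, the marked points converge as well.

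Now count $\partial\Gamma$ with signs. The points of $\Gamma\cap\Sigma$ contribute the degree $\pm1$. The zeros of $\Phi$ contribute a multiple of $p$, because $G$ permutes them freely and preserves the orientations of $\mathcal M_\delta$ and $H$. The total is zero, so
$$\pm1\equiv0\pmod p .$$
This contradiction proves Proposition B, and completes the proof of the Theorem. ∎
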